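\documentclass{article}
\usepackage[a4paper,outer=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{xspace}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\ocg}{orientation of a chordal graph\xspace}
\newcommand{\ocgs}{orientations of chordal graphs\xspace}

\title{Heroes in orientations of chordal graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aboulker, Aubian and Steiner determined the heroes in orientations of chordal graphs. We give a short proof of their theorem, in which one precolouring lemma replaces both of their recursive constructions, and the classification of heroes in tournaments is not needed.
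\end{abstract}

\section{Introduction}

All digraphs here are finite and have no loops, parallel arcs or opposite arcs. We write $V(G)$ for the vertex set of a digraph $G$, $G[X]$ for the subdigraph induced by $X$, and $u \ra v$ when $uv$ is an arc. A \emph{source} is a vertex without in-neighbours and a \emph{sink} is a vertex without out-neighbours.

A \emph{$q$-dicolouring} of $G$ is a map $V(G) \ra \{1,\dots,q\}$ under which no directed cycle is monochromatic. The least $q$ for which there is such a map is the \emph{dichromatic number} $\dic(G)$, a notion due to Neumann-Lara~\cite{N82}.

A digraph is a \emph{tournament} if its vertices are pairwise adjacent. An acyclic tournament is called \emph{transitive}, and $TT_k$ is the one with $k$ vertices. The digraph $G_1 \Ra G_2$ consists of disjoint copies of $G_1$ and $G_2$ with all arcs from the first to the second. Likewise, $\Delta(G_1,G_2,G_3)$ consists of disjoint copies of three digraphs, its \emph{parts}, with all arcs from $G_1$ to $G_2$, from $G_2$ to $G_3$ and from $G_3$ to $G_1$. In this notation a positive integer $k$ stands for $TT_k$. Note that $\Delta(1,1,k)$ is isomorphic to $\Delta(1,k,1)$, and hence to its own \emph{reverse}, obtained by reversing every arc.

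We say that $G$ \emph{contains} $H$ if some induced subdigraph of $G$ is isomorphic to $H$, and that $G$ is \emph{$H$-free} otherwise. A digraph $H$ is a \emph{hero} in a class if the dichromatic numbers of the $H$-free members of the class are bounded by a constant. An induced subdigraph of a hero is clearly a hero.

Heroes in tournaments were classified by Berger, Choromanski, Chudnovsky, Fox, Loebl, Scott, Seymour and Thomass\'e~\cite{hero}. Complete graphs are \emph{chordal}, meaning that all their induced cycles are triangles. Aboulker, Aubian and Steiner showed that few heroes survive the passage from complete graphs to all chordal graphs.

\begin{theorem}[Aboulker, Aubian and Steiner~\cite{AAS22}]\label{thm:main}
Up to isomorphism, the heroes in \ocgs are exactly the transitive tournaments and the tournaments $\Delta(1,1,k)$ with $k \ge 1$.
\end{theorem}

Most of the work in~\cite{AAS22} goes into showing that there are no other heroes. The classification of~\cite{hero} is used to reduce the problem, up to reversal, to two tournaments. Each of them is then excluded by its own recursive family of digraphs, and the second family needs a further inductive construction to force a transitive subtournament carrying all colours. Aubian's thesis~\cite{A23} also proceeds through two constructions, and we know of no other proof.

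We argue instead from the hero itself. Let $H$ be a hero without a source, and let $G$ be an $H$-free \ocg whose dichromatic number $q$ is as large as possible. A single gluing step shows that, in any $H$-free \ocg, \emph{every colouring of a transitive subtournament with $q$ colours extends to a $q$-dicolouring}. This visibly fails in $\Delta(1,q,q)$ and in $\Delta(1,1,G)$. So both contain $H$, which forces $H \cong \Delta(1,1,k)$. No list of minimal non-heroes and no result from~\cite{hero} is needed. The proof is divided as follows:
\begin{itemize}
\item Section~\ref{sec:heroes} shows that the listed tournaments are heroes. It streamlines the argument of~\cite{AAS22}, and gives the bound $2^{k+1}$ for $\Delta(1,1,k)$ in place of $2^{2k-2}$.
\item Section~\ref{sec:construction} proves the extension property and deduces that the list is complete.
\end{itemize}

\medskip

\textbf{Related results}:

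The closest work is~\cite{AAS22}, to which we owe the following ingredients (numbered as in its arXiv version). Section~\ref{sec:heroes} keeps the induction on a simplicial vertex from its Theorem~2.5 and the two-case split from its Lemma~2.4. Making a transitive tournament dominate a digraph that needs every colour is the idea of its Lemmas~2.7 and~2.9. The digraphs $\Delta(1,1,G)$ and $\Delta(1,q,q)$ occur inside its two constructions. What is new here is the extension property and the direct identification of $H$ from it.

Gluing one copy of a graph for each choice a colouring might make goes back to Zykov~\cite{Z49} and Tutte~\cite{D54}. Prescribing a single colour on a transitive subtournament has been used to strengthen an induction in another setting, that of digraphs whose out-neighbourhoods are transitive tournaments; see~\cite[Theorem~8.4.3]{A23}.

Heroes have also been studied in digraphs of bounded independence number~\cite{HLNT19}, in orientations of complete multipartite graphs~\cite{AAC24}, and in digraphs excluding an induced oriented forest~\cite{ACN21,CKMS25}.

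\section{Proofs}

From now on, \emph{hero} means hero in \ocgs.

\subsection{Two facts on chordal graphs}\label{sec:chordal}

The following classical fact is the only result in this section that we use without proof.

\begin{lemma}[Dirac~\cite{D61}]\label{lem:simplicial}
In a nonempty chordal graph, some vertex is \emph{simplicial}, that is, has pairwise adjacent neighbours.
\end{lemma}

The second fact is equally standard. If the common vertices of two digraphs $D_1$ and $D_2$ induce the same tournament in both, we say that $D_1 \cup D_2$ is obtained by \emph{gluing} them along that tournament.

\begin{lemma}\label{lem:glue}
For every tournament $H$, the class of $H$-free \ocgs is closed under gluing.
\end{lemma}

\begin{proof}
No arc of $D_1 \cup D_2$ joins $V(D_1) \setminus V(D_2)$ and $V(D_2) \setminus V(D_1)$. So no copy of $H$ meets both sets. A cycle of the underlying graph that meets both passes through two non-consecutive common vertices, and thus has a chord.
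\end{proof}

Note also that adding a vertex adjacent to all others preserves chordality, since such a vertex lies on no induced cycle of length at least $4$.

\subsection{The listed tournaments are heroes}\label{sec:heroes}

A tournament on $n \ge 1$ vertices has a vertex of in-degree at least $(n-1)/2$. Induction inside the in-neighbourhood of this vertex gives the bound of Stearns~\cite{stearns}: a $TT_k$-free tournament has fewer than $2^{k-1}$ vertices.

\begin{theorem}\label{thm:upper}
Let $k \ge 1$. Every $\Delta(1,1,k)$-free orientation $G$ of a chordal graph satisfies $\dic(G) \le 2^{k+1}$. Consequently $\Delta(1,1,k)$ and its subtournament $TT_k$ are heroes.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$, the empty digraph being trivial. Take a simplicial vertex $x$, and let $A$ be the set of vertices $a$ such that $x \ra a \ra b \ra x$ for some $b$.

Fix such $a$ and $b$. Every in-neighbour $y$ of $a$ in $A$ is adjacent to $b$, as $x$ is simplicial. If $b \ra y$, then $y$ forms a directed triangle with the arc $ab$. If $y \ra b$, it forms one with the arc $bx$. Since $G$ is $\Delta(1,1,k)$-free, the vertices $y$ of each kind induce a $TT_k$-free tournament. Hence all in-degrees in the tournament $G[A]$ are less than $2^k$, and so $|A| < 2^{k+1}$.

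Take a $2^{k+1}$-dicolouring of $G \setminus x$ and give $x$ a colour absent from $A$. A shortest monochromatic directed cycle would be induced, hence a triangle. It would pass through $x$ and therefore through $A$, which is impossible.
\end{proof}

\subsection{The construction}\label{sec:construction}

\subsubsection{Colourings of transitive subtournaments extend}

\begin{lemma}\label{lem:extend}
Let $H$ be a nonempty tournament without a source, and let $\mc C$ be the class of $H$-free \ocgs. Suppose that $\dic$ has a finite maximum $q$ on $\mc C$. If $D \in \mc C$ and $T \subseteq V(D)$ induces a transitive tournament, then every map $c : T \ra \{1,\dots,q\}$ extends to a $q$-dicolouring of $D$.
\end{lemma}

\begin{proof}
Fix $G \in \mc C$ with $\dic(G)=q$. We use induction on $|T|$, for all $D$ at once. The case $T=\emptyset$ holds by the definition of $q$. Otherwise, let $t$ be the sink of $D[T]$ and put $S = T \setminus \{t\}$.

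The digraph $D[S] \Ra G$ is an \ocg, as each vertex of $S$ is adjacent to all other vertices. It is $H$-free, because $G$ is $H$-free and every induced subdigraph meeting $S$ has a source. For each $v \in V(G)$, the set $S \cup \{v\}$ induces in it a transitive tournament with sink $v$. Glue a copy $D_v$ of $D$ along this tournament, so that the vertices of $S$ keep their roles, $v$ takes the role of $t$, and all other vertices of $D_v$ are new. By Lemma~\ref{lem:glue}, the digraph $D'$ obtained after all these gluings is in $\mc C$.

By induction, the restriction of $c$ to $S$ extends to a $q$-dicolouring of $D'$. Since $\dic(G)=q$, some $v \in V(G)$ receives the colour $c(t)$. The colouring of $D_v$ is then the required extension of $c$.
\end{proof}

\subsubsection{There are no other heroes}

We will use three times the following observation, which holds because three vertices from distinct parts form a directed triangle.

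\medskip

$(\star)$ In a dicolouring of $\Delta(G_1,G_2,G_3)$, no colour appears in all three parts.

\medskip

\begin{lemma}\label{lem:nosource}
If a nonempty tournament $H$ without a source is a hero, then $H \cong \Delta(1,1,k)$ for some $k \ge 1$.
\end{lemma}

\begin{proof}
Let $G$ be an $H$-free \ocg whose dichromatic number $q$ is maximum. A single vertex is $H$-free, so $q \ge 1$.

In $\Delta(1,q,q)$, the last two parts together induce a transitive tournament. Use all $q$ colours on each of them. By $(\star)$, this does not extend to a $q$-dicolouring, so Lemma~\ref{lem:extend} shows that $\Delta(1,q,q)$ contains $H$. Any two parts induce a transitive tournament, so the copy of $H$ meets all three. Thus $H \cong \Delta(1,a,b)$ for some $a,b \ge 1$. In particular, $H$ has no sink.

Next consider $\Delta(1,1,G)$, which is also an \ocg. Give colour $1$ to the vertices $u \ra v$ of its first two parts. Every $q$-dicolouring of $G$ uses colour $1$, so by $(\star)$ this does not extend either, and $\Delta(1,1,G)$ contains $H$. As $G$ is $H$-free, the copy of $H$ uses $u$ or $v$. It uses both, since $u$ would be a sink without $v$, and $v$ a source without $u$. Hence some arc of $H$ forms a directed triangle with each of the other $a+b-1$ vertices.

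Every directed triangle of $\Delta(1,a,b)$ has one vertex in each part, so an arc lies in at most $\max(a,b)$ of them. Therefore $a+b-1 \le \max(a,b)$, that is, $a=1$ or $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed tournaments are heroes by Theorem~\ref{thm:upper}. Conversely, let $H$ be a hero. By $(\star)$, we have $\dic(\Delta(1,F,F)) > \dic(F)$ for every tournament $F$, so tournaments have unbounded dichromatic number. One of them must contain $H$, and so $H$ is a tournament.

Suppose that $H$ is not transitive. Deleting sources for as long as possible, we write $H = TT_j \Ra H'$, where $j \ge 0$ and $H'$ is a nonempty hero without a source. By Lemma~\ref{lem:nosource}, $H'$ has no sink, and hence neither has $H$. The reverse of $H$ therefore has no source. It is a hero, since reversal preserves both the underlying graph and the dichromatic number of a digraph. By Lemma~\ref{lem:nosource} it is isomorphic to some $\Delta(1,1,k)$, and then so is $H$.
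\end{proof}

\section{Further works}

One may ask for the largest dichromatic number $f(k)$ of a $\Delta(1,1,k)$-free \ocg. Let $r(k)$ be the least integer such that every tournament on $r(k)$ vertices contains $TT_k$. For $k \ge 2$,
\[
\frac{r(k)-1}{k-1} \;\le\; f(k) \;\le\; 4r(k).
\]
The upper bound is the proof of Theorem~\ref{thm:upper} with $r(k)$ in place of $2^{k-1}$. For the lower bound, take a $TT_k$-free tournament on $r(k)-1$ vertices: it is $\Delta(1,1,k)$-free, and each of its acyclic sets has at most $k-1$ vertices. We do not know the order of growth of $f(k)/r(k)$.

Aboulker, Aubian and Steiner~\cite{AAS22} also asked for the heroes in orientations of interval graphs. The proof of Lemma~\ref{lem:extend} does not carry over to that class, because interval graphs are not closed under gluing along cliques.

\end{document}
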